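\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{convention*}{Convention}
\newtheorem{rem}[thm]{Remark}

\title[Simple involutive solutions of size $p^3$]{Simple involutive set-theoretical
solutions to the Yang--Baxter equation of size $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

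\begin{document}

\begin{abstract}
For every prime $p$, we classify the simple involutive non-degenerate set-theoretical
solutions to the Yang--Baxter equation of size $p^3$. Each of them is a member of one
of three explicit families, twisted by a diagonal automorphism. We determine all
isomorphisms between them and count them by a closed formula. The proof rests on the
action of a central element of the permutation brace on the additive group.
\end{abstract}
\maketitle

\noindent\textbf{Keywords:} \textit{brace, cycle set, simple solution, Yang--Baxter equation}

\section*{Introduction}

A \emph{set-theoretical solution} to the Yang--Baxter equation is a set $X$ with a
bijection $r:X^2\to X^2$ such that
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
Drinfeld \cite{Drinfeld} asked for a study of these objects. The theory is most
developed for the solutions considered by Etingof, Schedler and Soloviev \cite{ESS}:
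they are \emph{involutive}, meaning that $r^2=\id$, and \emph{non-degenerate}, meaning
that all the maps $\lambda_x,\rho_y$ in $r(x,y)=(\lambda_x(y),\rho_y(x))$ are bijective.

\begin{convention*}
All solutions are finite, involutive and non-degenerate, and $p$ denotes a prime.
\end{convention*}

By a theorem of Rump \cite{Rump}, a solution is the same thing as a finite \emph{cycle
set}. This is a set $X$ with an operation $x\cdot y=\sigma_x(y)$ for which every
$\sigma_x$ is bijective and
\begin{equation}\label{eq:C}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).\tag{C}
\end{equation}
The solution is recovered as $r(x,y)=(\sigma_x^{-1}(y),\sigma_x^{-1}(y)\cdot x)$. One
calls $X$ \emph{indecomposable} if the group $\G(X)$ generated by the $\sigma_x$ is
transitive, and \emph{irretractable} if the $\sigma_x$ are pairwise distinct. It is
\emph{simple} if $|X|>1$ and every homomorphic image has size $1$ or $|X|$. Every
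indecomposable cycle set arises from a simple one by successive extensions, so the
simple ones are the first objects that a classification has to account for; see
Vendramin \cite{Vendramin} and Ced\'o and Okni\'nski \cite{COsimple}.

There is exactly one indecomposable cycle set of size $p$ \cite{ESS}, and there is no
simple one of composite squarefree size \cite{COsquarefree}. Dietzel, Properzi and
Trappeniers \cite{DPT} classified the indecomposable cycle sets of size $p^2$, and
showed that the simple ones form a single family, constructed in \cite{COsimple}. In
size $p^3$, the literature offers examples. Castelli \cite{Castelli} gave one of size
$27$, and Ced\'o and Okni\'nski \cite{COpn} gave one for each $p$. Darlington and
Wiertel \cite{DW} recently classified the indecomposable solutions with $|\G(X)|=p^3$
for odd $p$. That is a different problem: for $|X|=p^3$, the order of $\G(X)$ can
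exceed $p^{p^2}$.

In Theorem~\ref{thm:main} we classify the simple cycle sets of size $p^3$ for all
primes $p$. Three families occur, and the example of \cite{COpn} is one member of the
second. That family is governed by a functional equation over $\Z_p$, which we solve;
for $p\geq5$ it has unexpected solutions of exponential shape. The third family is
built from the simple cycle sets of size $p^2$ by cabling. There are $18$ simple cycle
sets of size $8$, there are $552$ of size $27$, and the number of size $p^3$ is
asymptotic to $p^{5(p-1)/2}$.

As in \cite{DPT}, we first assume that $\G(X)$ is a $p$-group
(Section~\ref{sec:pgroup}) and then remove this assumption
(Section~\ref{sec:general}). The proof in size $p^2$ depends on an abelian subgroup of
index $p$, which in general is no longer there. We work instead with a central element
$z$ of order $p$. It equips the set of $\langle z\rangle$-orbits with a cycle set
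structure, which is a variant of Dietzel's endocabling \cite{Dietzel}. A lower bound
for the order of certain modules (Lemma~\ref{lem:module}) then leaves very few ways of
rebuilding $X$ from this smaller cycle set.

We do not classify the non-simple indecomposable cycle sets of size $p^3$. About them,
we prove only that they are retractable or map onto the cycle set of size $p$.

\section{Preliminaries}\label{sec:prelim}

A \emph{brace} $G$ consists of an abelian group $G^+$ and a group $G^\circ$ on the same
set, such that $\lambda_g(h)=gh-g$ defines an action of $G^\circ$ on $G^+$ by
automorphisms. Both groups have the neutral element $0$. Words such as \emph{normal} and
\emph{central} refer to $G^\circ$. We put ${}^gh=ghg^{-1}$ and $g*h=\lambda_g(h)-h$, and
$U*V$ is the additive subgroup generated by all $u*v$.

A \emph{left ideal} is a submodule $L$ of $G^+$. It is a subgroup of $G^\circ$, and
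$gL=g+L$ for all $g$. An \emph{ideal} is a normal left ideal. The kernel $\Soc(G)$ of
$\lambda$ is an ideal, and $\Fix(G)$ denotes the set of fixed points of $\lambda$.
Expanding $gh={}^gh\,g$ gives
\begin{equation}\label{eq:conj}
\lambda_g(h)={}^gh+({}^gh)*g .
\end{equation}
In particular, $g*h=h*g$ if $g$ and $h$ commute, and
\begin{equation}\label{eq:conj2}
\lambda_g(h)={}^gh\quad(h\in H)\qquad\text{if $H$ is normal and $H*g=0$.}
\end{equation}

For a cycle set $X$, the group $G=\G(X)$ is solvable \cite{ESS} and is the
multiplicative group of a brace \cite{CJO}. The elements $\pi(x)=\sigma_x^{-1}$ generate
$G^+$ and satisfy $\lambda_g(\pi(x))=\pi(gx)$. We use the following standard facts.
\begin{itemize}
\item If $X$ is irretractable, then $\Soc(G)=0$ \cite[Lemma 2.1]{BCJO}.
\item A surjection of cycle sets induces a surjection of braces. If $X$ is
indecomposable, its fibres have equal size \cite[Lemma 3.3]{COsquarefree}. The orbits
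of an ideal of $G$ are the fibres of such a surjection.
\item An indecomposable cycle set of size $p$ is isomorphic to $\Z_p$ with
$x\cdot y=y+1$ \cite[Theorem 2.13]{ESS}.
\item A simple cycle set of composite size is indecomposable and irretractable; see
\cite[Section 1]{COpn}.
\item A transitive $p$-group of degree $p^2$ with two different non-trivial systems of
imprimitivity is abelian \cite[Lemma 1.6]{DPT}.
\end{itemize}

\begin{thm}[{\cite[Section 3]{DPT}}]\label{thm:DPT}
Up to isomorphism, the indecomposable irretractable cycle sets of size $p^2$ whose
permutation group is a $p$-group are the sets $\Z_p^2$ with
\begin{equation}\label{eq:p2}
(a,b)\diamond(a',b')=(a'+b,\ b'+\Phi(a'-a)),
\end{equation}
where $\Phi:\Z_p\to\Z_p$ is even and non-constant. Their permutation groups are
non-abelian, and every isomorphism between two of them has the form
$(a,b)\mapsto(\rho a+a_0,\rho b)$.
\end{thm}

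The next construction is well known; compare \cite{BCJ} and the cabling of \cite{LRV}.

\begin{lem}\label{lem:equivariant}
Let $G$ be a finite brace acting on a finite set $\Omega$, and let $v_\omega\in G$
satisfy $v_{g\omega}=\lambda_g(v_\omega)$. Suppose that the left ideal $V$ spanned by
the $v_\omega$ acts faithfully. Then $\omega\diamond\omega'=v_\omega^{-1}(\omega')$
defines a cycle set with permutation brace $V$. With $T\omega=\omega\diamond\omega$,
one has $cv_\omega=v_\omega v_{T\omega}\cdots v_{T^{c-1}\omega}$ for $c\geq1$.
\end{lem}

\begin{proof}
All assertions follow from $g+v_\omega=g\,v_{g^{-1}\omega}$.
\end{proof}

If a group $H$ acts on $\Omega$, then by an \emph{$\Omega$-module} we mean an
$H$-module of $p$-power order generated by elements $v_\omega$ with
$hv_\omega=v_{h\omega}$.

\begin{lem}\label{lem:module}
Let $H$ be a transitive $p$-group of permutations of $\Omega$, let $z\in Z(H)$ have
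order $p$, and let $N$ be the kernel of the action on the $\langle z\rangle$-orbits.
Regard $n\in N$ as a function to $\Z_p$ by writing $n\omega=z^{n(\omega)}\omega$. Let
$V$ be an $\Omega$-module and $U=(z-1)V$. Then $[N,V]=U$.

If $U\neq0$, there is an $H$-invariant homomorphism $\tau:U\to\Z_p$ such that
$\tau((n-1)v_\omega)=n(\omega)$, and the pairing $(n,v)\mapsto\tau((n-1)v)$ embeds $N$
in $\Hom(V/U,\Z_p)$. In particular, $N$ acts faithfully on $V/\ker\tau$, and
$|V|\geq|U||N|\geq p|N|$.
\end{lem}

\begin{proof}
We have $(n-1)v_\omega=(z^{n(\omega)}-1)v_\omega\in U$. If $U\ne0$, then
$U/([H,U]+pU)$ is non-zero because $H$ is a $p$-group. It is generated by the common
image of the elements $(z-1)v_\omega$. Sending this image to $1$ defines $\tau$, and
$\tau((z^k-1)v_\omega)=k$. The pairing vanishes on $N\times U$ by invariance, and it
recovers the function $n$.
\end{proof}

\begin{pro}\label{pro:central}
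Let $X$ be an indecomposable cycle set such that $G=\G(X)$ is a $p$-group with
$\Soc(G)=0$. Let $z\in G$ be central of order $p$, let $N$ be the kernel of the action
on the $\langle z\rangle$-orbits, and put $J=z*G$. Then $J=N*G$ is a non-zero left
ideal with $N\cap J=0$. The natural map $N\to G^+/J$ is an injective equivariant
homomorphism, and $L=NJ=N+J$ is a left ideal.
\end{pro}

\begin{proof}
The map $g\mapsto z*g$ is a non-zero endomorphism of the $X$-module $G^+$, and its
image $J$ equals $N*G$ by Lemma~\ref{lem:module}. As $nn'=n+n'+n*n'$, the map
$N\to G^+/J$ is a homomorphism. It is equivariant by \eqref{eq:conj}. Hence $L$ is a
left ideal and $N\cap J$ is normal.

If $N\cap J\neq0$, it contains a non-trivial central element. This is a constant
function, so $z\in J$, say $z=z*g$. Then
$\lambda_{-g}(z)=z+(-g)*z=z+z*(-g)=0$, which is absurd.
\end{proof}

\section{Three families of simple cycle sets of size \texorpdfstring{$p^3$}{p3}}
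\label{sec:families}

Let $X=\Z_p^3$ and $Y=\Z_p^2$. We write $x=(a,b,c)=(y,c)$, and likewise $x'$ and
$x''$. The letters $\Phi,\Psi,\Theta,\kappa,u$ stand for maps $\Z_p\to\Z_p$, and
$\delta$ is the indicator function of $0$.

\smallskip\noindent\textbf{Type I.} Let $\Phi$ be arbitrary, let $\Psi\neq0$ with
$\Psi(0)=0$, and let $\Theta$ be even and non-constant. Put
\[
x\cdot x'=\bigl(a'+c,\ \ b'+\Phi(a'-a)+c\Psi(a'-a),\ \ c'+\delta(a'-a)\Theta(b'-b)\bigr).
\]

\noindent\textbf{Type II.} Let $\Phi$ be non-constant, and let $\kappa,\Theta$ be even
with $\Theta(0)=0$. Let $u$ be such that
\begin{equation}\label{eq:E}
E(i;j,k)=\Phi(j-i)u(k-j)+\Phi(k-i)u(j-k)\quad\text{is symmetric in $i,j,k$.}
\end{equation}
We require $(\Theta,u)\neq(0,0)$, and $u=0$ if $p=2$. Put
$x\cdot x'=(a'+c,\ b'+\Phi(a'-a),\ c'+\gamma(y,y'))$, where
\begin{equation}\label{eq:gamma}
\gamma(y,y')=\kappa(a'-a)+\delta(a'-a)\Theta(b'-b)+u(a'-a)\,b+u(a-a')\,b'.
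\end{equation}

\noindent\textbf{Type III.} Let $k\in\Z_p$, and let $\Phi$ be even and non-constant,
with $\Phi(0)=0$ if $p=2$. Put
\[
x\cdot x'=\Bigl(a'+k+cb+\tbinom c2\Phi(0),\ \ b'+c\Phi(a'-a),\ \
c'+\delta(a'-a)\delta(b'-b)\Bigr).
\]

The example of size $p^3$ in \cite{COpn} becomes, after replacing $b$ by $b-a$, the
member of type II with $\Phi(i)=i$, $\kappa=\delta$, $\Theta=\delta-1$ and $u=0$.

\subsection{Solving the functional equation}

A map $\Z_p\to\Z_p$ is invertible under convolution precisely if the sum of its values
is non-zero. For $\zeta\in\Z_p\setminus\{0,\pm1\}$ we have
$\zeta-(\zeta^2+\zeta^{-1})+1=-(\zeta-1)^2(\zeta+1)/\zeta\neq0$. So there is a unique
map $\Phi_\zeta$ with
\[
\zeta\,\Phi_\zeta(i+1)-(\zeta^2+\zeta^{-1})\,\Phi_\zeta(i)+\Phi_\zeta(i-1)=\delta(i).
\]
Put $u_\zeta(i)=\zeta^{-i}$ for $1\leq i\leq p-1$, and $u_\zeta(0)=(1+\zeta^{-1})/2$.

\begin{pro}\label{pro:equation}
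Let $p$ be odd. The pairs $(\Phi,u)$ satisfying \eqref{eq:E}, with $\Phi$ non-constant
and $u\neq0$, are the following, where $v,\phi,s\in\Z_p^*$ and $\phi_0\in\Z_p$.
\begin{enumerate}
\item $p=3$, $\Phi$ is any non-constant map, and
$u(i)=v(\Phi(i)^2-\Phi(i+1)\Phi(i-1))$.
\item $p\geq5$, $\Phi=\phi_0+\phi\delta$ and $u=v(2\phi_0+\phi\delta)$.
\item $p\geq5$, $\Phi(i)=\phi\,\Phi_\zeta(si)$ and $u(i)=v\,u_\zeta(si)$ for some
$\zeta\neq0,\pm1$.
\end{enumerate}
In \emph{(3)}, the only repetition is that $(s,\zeta)$ and $(-s,\zeta^{-1})$ give the
same set of pairs. In all cases, either $\sum_i\Phi(i)$ and $\sum_iu(i)$ are both
non-zero, or $p=3$, $\Phi$ is affine and $u$ is constant.
\end{pro}

\begin{proof}
Let $p=3$. On triples of distinct points, the symmetry follows from translation
invariance. What remains is $\Phi(i)u(0)+\Phi(-i)u(i)+\Phi(0)u(-i)=0$ for $i=\pm1$.
These two equations are independent, and (1) solves them. Here
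$\sum u=v(\sum\Phi)^2$. From now on let $p\geq5$.

Suppose that $\sum\Phi=0$. Then $\Phi$ is a polynomial function of degree $d$ with
$1\leq d\leq p-2$, and its translates span the space $P_d$ of functions of degree at
most $d$. As $E(i;0,k)=E(k;0,i)$ lies in $P_d$ as a function of $k$, we get
\[
F(0)u(k)+F(k)u(-k)\in P_d\qquad\text{for all }F\in P_d.
\]
Thus $w(k)=ku(-k)$ satisfies $k^mw(k)\in P_d$ for $0\leq m<d$. Since $d+1\le p-1$, this
forces $\deg w\leq1$. So $u$ has a constant value $v$ outside $0$. Taking $F=1$ gives
$u(0)=v$, because $\delta\notin P_d$. Now $E(0;i,0)=E(i;0,0)$ reads
$v(\Phi(i)+\Phi(0))=2v\Phi(-i)$. Combining this with the equation for $-i$ yields
$3v(\Phi(i)-\Phi(0))=0$. Hence $u=0$.

So $\Phi$ has a convolution inverse $\Omega$, and $\Sigma=\sum\Omega\neq0$. Condition
\eqref{eq:E} holds if and only if
\[
\sum_{i,k}\Omega(i-l)\Omega(k-m)E(i;k,j)
=\Omega(l-m)u(j-l)+\delta(j-l)\sum_k\Omega(k-m)u(k-l)
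\]
is symmetric in $l$ and $m$. Equivalently, for all $s\neq0$,
\begin{align}
\Omega(s)u(j-s)&=\Omega(-s)u(j)\qquad(j\neq0,s),\label{eq:O1}\\
\Omega(s)u(0)+\sum_k\Omega(k)u(k-s)&=\Omega(-s)u(s).\label{eq:O2}
\end{align}
By \eqref{eq:O2}, $u$ is supported on $\{0\}$ if and only if $\Omega$ is. This gives (2)
with $\phi_0=0$. Otherwise, after rescaling the variable and $\Phi$, we may assume that
$\Omega(1)=1$. Put $\zeta=\Omega(-1)$. By \eqref{eq:O1}, $u(-j)=v\zeta^{j-1}$ for
$1\leq j\leq p-1$, with $v\neq0$.

If $\zeta=1$, then \eqref{eq:O1} says that $\Omega$ is even, and \eqref{eq:O2} becomes
$2(u(0)-v)\Omega(s)+v\Sigma=0$. So $\Omega$ is constant outside $0$, that is,
$\Phi=\phi_0+\phi\delta$ and $\Omega=\phi^{-1}\delta-\phi_0\phi^{-2}$. The last equation
is then $2(u(0)-v)\phi_0=v\phi$, which gives (2).

Let $\zeta\neq1$ and $2\leq s\leq p-2$. We apply \eqref{eq:O1} with $j=s\pm1$. If
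$\zeta=0$, we get $\Omega(s)=0$ at once. If $\zeta\ne0$, we get
$\Omega(s)=\zeta^{-s}\Omega(-s)=\zeta^{1-s}\Omega(-s)$, and again $\Omega(s)=0$. For
these $s$, equation \eqref{eq:O2} now amounts to $\zeta^3+\Omega(0)\zeta+1=0$. So
$\zeta\neq0$ and $\Omega(0)=-\zeta^2-\zeta^{-1}$, and $\Sigma\neq0$ excludes
$\zeta=-1$. For $s=1$ and for $s=-1$, equation \eqref{eq:O2} amounts to
$2u(0)=v(1+\zeta^{-1})$. This gives (3). The repetitions are read off from $\Omega$.
Finally, $\sum u=v\phi$ in (2), and $\sum u=u(0)$ in (3).
\end{proof}

\subsection{Proving simplicity}

Types I and II are special cases of
\begin{equation}\label{eq:form}
x\cdot x'=\bigl(a'+c,\ b'+\Phi(a'-a)+c\Psi(a'-a),\ c'+\gamma(y,y')\bigr).
\end{equation}
Let $\ol\sigma_x$ be the permutation that $\sigma_x$ induces on $Y$, and put
$D(x;y',y'')=\gamma(\ol\sigma_xy',\ol\sigma_xy'')-\gamma(y',y'')$. Comparing the three
coordinates shows that \eqref{eq:form} satisfies \eqref{eq:C} if and only if
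\begin{equation}\label{eq:conditions}
\begin{gathered}
\gamma(y,y')=\gamma(y',y),\qquad
\gamma(y,y')\bigl(\Psi(a''-a')-\Psi(a''-a)\bigr)=0,\\
D(x;y',y'')=D(x';y,y'').
\end{gathered}
\end{equation}
For type I we have $D=0$, and for type II we have $D=E(a;a',a'')$. So both are cycle
sets. For type III, let $e(x)=k+cb+\binom c2\Phi(0)$. The expression
\[
e(x\cdot x')-e(x')=cc'\Phi(a'-a)+\delta(a'-a)\delta(b'-b)\bigl(b'+(c+c')\Phi(0)\bigr)
\]
is symmetric in $x$ and $x'$. This is the first coordinate of \eqref{eq:C}, and the
other two are immediate.

In all three types, $x\cdot x'=(\ol\sigma_xy',\,c'+\gamma(y,y'))$ with $\gamma$
symmetric. The group $\G(X)$ is a $p$-group, it is transitive on $Y$, and it commutes
with $z:(y,c)\mapsto(y,c+1)$. Let $J_0$ be the group generated by the
$\sigma_{zx}\sigma_x^{-1}$. It does not change $c$. In type II it is generated by
$(a,b,c)\mapsto(a+1,b,c)$. In types I and III it is transitive on $Y$.

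In types I and III, the rows $\gamma(y,-)$ are pairwise distinct. In type II, the rows
of $(a,b_1)$ and $(a,b_2)$ are distinct for $b_1\neq b_2$. Indeed, equality would make
$u$ vanish outside $0$ and make $\Theta$ affine with slope $u(0)$, and then
$\Theta=u=0$. It follows that all three types are irretractable.

\begin{lem}\label{lem:xi}
Let $X$ be of type I, II or III. Let $\xi:X\to\Z_p$ be such that $\xi(zx)-\xi(x)$ is
constant and $\xi(x\cdot x')-\xi(x')=e(x)$ does not depend on $x'$.
\begin{enumerate}
\item In type II, $\xi$ is an affine function of $a$.
\item In every type, $\xi$ is constant if $e$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l=\xi(zx)-\xi(x)$. In type II, the generator of $J_0$ changes $\xi$ by a constant,
so $\xi=lc+l'a+h(b)$. Then
\[
l\gamma(y,y')+h(b'+\Phi(a'-a))-h(b')=e(y,0).
\]
Suppose that $l\neq0$. Then $w(y)=\gamma((a,b+1),y')-\gamma(y,y')$ does not depend on
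$y'$. Put $h_1(b)=h(b+1)-h(b)$. Interchanging $y$ and $y'$ in the displayed equation
gives $lw(y)=h_1(b)-h_1(b+\Phi(a-a'))$ for all $a'$. Since $\Phi$ takes two different
values, $h_1$ is constant. So $w=0$, although the rows are distinct. Hence $l=0$, and
for the same reason $h$ is constant. This proves (1). Then $e=l'c$, which proves (2) in
type II.

In types I and III, a constant $e$ makes $\xi$ invariant under $J_0$. So $\xi-lc$ is
constant and $l\gamma=e$. As $\gamma$ is not constant, $l=0$.
\end{proof}

\begin{pro}\label{pro:simple}
The cycle sets of types I, II and III are simple.
\end{pro}

\begin{proof}
If $G=\G(X)$ were intransitive, then $z$ would permute its orbits cyclically. This would
give a non-constant $\xi$ with $e=0$, contrary to Lemma~\ref{lem:xi}. A homomorphism
$\xi$ onto the cycle set $\Z_p$ has $e=1$, and $\xi\circ z-\xi$ is $G$-invariant, hence
constant. So Lemma~\ref{lem:xi} excludes it too.

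Suppose that $X$ has an image of size $p^2$. The kernel $I$ of the induced map of braces
is non-zero because $X$ is irretractable. It contains a central element $z'$ of order
$p$, and $I$ is the kernel of the action on the $\langle z'\rangle$-orbits. As $I$ is an
ideal, $z'*G\subseteq I$. This contradicts Proposition~\ref{pro:central}.
\end{proof}

\section{Simple cycle sets of size \texorpdfstring{$p^3$}{p3} - The
\texorpdfstring{$p$}{p}-group case}\label{sec:pgroup}

\subsection{Finding normal forms}\label{subsec:forms}

Let $X$ be an indecomposable cycle set of size $p^3$ such that $G=\G(X)$ is a $p$-group
with $\Soc(G)=0$. With Section~\ref{sec:general} in mind, we do not require $X$ to be
irretractable.

Fix a system of imprimitivity with $p$ \emph{blocks}. Number them by $a\in\Z_p$ so that
$g\in G$ acts as $a\mapsto a+\chi(g)$. Put $\A=\ker\chi$ and
$\epsilon(x)=\chi(\sigma_x)$. We assume that \emph{$\epsilon$ is not constant}. This
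holds if $X$ has no image of size $p$.

Choose $z\in\A\cap Z(G)$ of order $p$, and let $N$, $J$ and $L$ be as in
Proposition~\ref{pro:central}. Let $Y$ be the set of $\langle z\rangle$-orbits, which we
call \emph{fibres}. The fibres of $x,x'$ are denoted by $y,y'$. Put $\ol G=G/N$ and
$\ol\A=\A/N$, and choose $t\in\ol\A\cap Z(\ol G)$ of order $p$. Then
Lemma~\ref{lem:module} also applies to $\ol G$ acting on $Y$, with $t$ and $\ol\A$ in
place of $z$ and $N$. In particular, $\ol\A$ is abelian. As $|\ol G|=p|\ol\A|$,
\begin{equation}\label{eq:small}
\text{$\A$ acts trivially on every $Y$-module for $\ol G$ of order less than $|\ol G|$.}
\end{equation}
Since $N\cap J=0$, the group $J$ embeds in $\ol G$.

\begin{lem}\label{lem:L}
We have $\A*G\subseteq L$ and $J\not\subseteq\A$.
\end{lem}

\begin{proof}
The $Y$-module $G^+/L$ has order $|\ol G|/|J|$, so \eqref{eq:small} gives the first
claim. Consequently, $\pi(x')\in\pi(x)L$ whenever $x$ and $x'$ lie in one block. If
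$J\subseteq\A$, then $L\subseteq\A$, so $\epsilon$ is constant on each block. The blocks
then form an indecomposable cycle set of size $p$, and $\epsilon$ is constant, contrary
to our assumption.
\end{proof}

\begin{lem}\label{lem:choice}
The element $z$ can be chosen so that $N*J=0$.
\end{lem}

\begin{proof}
Suppose that $U=N*J\neq0$, and apply Lemma~\ref{lem:module} to the $X$-module $J$. We
obtain $\tau:U\to\Z_p$ such that $N$ acts faithfully on $J/\ker\tau$. The group $\A$
acts trivially on $U/\ker\tau$, and by \eqref{eq:small} also on $J/U$. So its commutator
subgroup acts trivially on $J/\ker\tau$. This commutator subgroup lies in $N$, and
therefore $\A$ is abelian.

We can now argue in the spirit of \cite[Section 3.1]{DPT}. Let $F=\langle f\rangle$ be a
subgroup of order $p$ of $\Fix(G)$. By \eqref{eq:conj2}, $\lambda_f$ is conjugation by
$f$. So $f$ is not central.

If $f\in\A$, then $\A$ is the set of fixed points of $\lambda_f$. It is thus an additive
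subgroup of index $p$, and $\A$ acts trivially on $G^+/\A$. This gives $g+\A=\A g$ and
$\pi(hx)\in\A\pi(x)$ for $g\in G$ and $h\in\A$. So $\epsilon$ is constant on each block,
which we have just excluded.

Hence $G=\A\rtimes F$, and $\A$ is a set of representatives for $G^+/F$. Choose
$0\neq w\in\A$ such that $w+F$ is fixed by $G$. Then ${}^fw=\lambda_f(w)$ lies in
$(w+F)\cap\A=\{w\}$, so $w$ is central. Therefore $w*g=g*w\in F$ for all $g$, that is,
$w$ acts trivially on $G^+/F$. Take for $z$ a power of $w$ of order $p$. Then $J=F$, and
$G*J=0$.
\end{proof}

Fix such a $z$. The element $j_y=z*\pi(x)$ depends only on the fibre $y$, and
\begin{equation}\label{eq:line}
\pi(z^cx)=\pi(x)+cj_y,\qquad pj_y=0.
\end{equation}
By Lemma~\ref{lem:equivariant}, $y\diamond y'=j_y^{-1}(y')$ is a cycle set on $Y$ with
permutation brace $J$. From now on, $\tau:J\to\Z_p$ is the invariant homomorphism with
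$\tau(j_y)=1$.

\begin{pro}\label{pro:caseone}
Suppose that $\A*J=0$. After renumbering the blocks, there are coordinates $(a,b,c)$ on
$X$ in which $a$ is the block, $(a,b)$ is the fibre, $c=\epsilon$, and the operation is
\eqref{eq:form}. Moreover, $\Psi(0)=0$, $(\Phi,\Psi)\neq(0,0)$,
\[
j_y^{-1}(x')=(a'+1,\ b'+\Psi(a'-a),\ c'),
\]
and $\gamma$ is invariant under $J$.
\end{pro}

\begin{proof}
Here $j_y=j_a$ depends only on the block. So the blocks form an image of
$(Y,\diamond)$, which is indecomposable since $J\not\subseteq\A$. After renumbering,
$\chi(j_a)=-1$ for all $a$.

Choose coordinates on $Y$ with $t(a,b)=(a,b+1)$, and write
$y\diamond y'=(a'+1,b'+h_a(a'))$. By \eqref{eq:C}, $h_{a+1}(a'+1)-h_a(a')$ does not
depend on $a$. So $h_a(a')=\Psi(a'-a)+h(a')$, where $h(a)=h_a(a)$ and $\Psi(0)=0$. By
Lemma~\ref{lem:equivariant},
\[
(cj_a)^{-1}(a',b')=\Bigl(a'+c,\ b'+c\Psi(a'-a)+\sum_{0\leq i<c}h(a'+i)\Bigr).
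\]
The case $c=p$ gives $\sum h=0$. Adding a suitable function of $a$ to the coordinate $b$
therefore makes $h=0$.

By \eqref{eq:line}, $\pi(zx)=\pi(x)j_{y''}$ for some $y''$, so
$\epsilon(zx)=\epsilon(x)+1$. We can thus use $c=\epsilon$ as the third coordinate. Then
$\pi(y,0)\in\A$ and
\begin{equation}\label{eq:factor}
\pi(y,c)=\pi(y,0)+cj_a=\pi(y,0)\,(cj_a).
\end{equation}
For $j\in J$, \eqref{eq:conj2} gives $\pi(j(y,0))={}^j\pi(y,0)\in\A$. Hence $J$ does not
change $c$, and
\begin{equation}\label{eq:Jequi}
\sigma_{(jy,0)}=j\sigma_{(y,0)}j^{-1}.
\end{equation}

Write $\sigma_{(y,0)}(x')=(a',\,b'+\beta(y,a'),\,c'+\gamma(y,y'))$. We claim that $\beta$
does not depend on $b$. If $J\cap\A\neq0$, then this normal subgroup of $J$ is
transitive on the fibres in each block. The claim then follows from \eqref{eq:Jequi}, as
$\ol\A$ is abelian. If $J\cap\A=0$, then $L\cap\A=N$, and Lemma~\ref{lem:L} gives
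$\pi(a,b',0)\in\pi(a,b,0)N$. This proves the claim.

Now \eqref{eq:Jequi} shows that $\beta(y,a')=\Phi(a'-a)$ for some $\Phi$, and that
$\gamma$ is $J$-invariant. Formula \eqref{eq:form} follows from \eqref{eq:factor}. By
transitivity, $(\Phi,\Psi)\neq(0,0)$.
\end{proof}

\begin{pro}\label{pro:casetwo}
Suppose that $\A*J\neq0$. Then $J\cong\ol G$ and $N\cong G^+/J$, the group $\ol\A$ acts
faithfully on $J$, and $\A*J$ has order $p$. It is spanned by $f=j_{ty}-j_y$, which does
not depend on $y$. Let $n_y\in N$ represent $\pi(x)+J$. One of the following holds.
\begin{enumerate}
\item $|\ol\A|=p$, and Proposition~\ref{pro:caseone} applies to another system of $p$
blocks.
\item $n_y$ moves only the points of the fibre $y$, and $X$ is of type III.
\end{enumerate}
\end{pro}

\begin{proof}
Lemma~\ref{lem:module}, for the $Y$-module $J$, gives
$|J|\geq|\A*J|\,|\ol\A|\geq|\ol G|$. So equality holds and $G=NJ$. The first assertions
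follow. Moreover, $g*j_y=g(y)f$ for $g\in\ol\A$, regarded as a function, and this
defines a perfect pairing between $\ol\A$ and $J/\langle f\rangle$.

The cycle set $(Y,\diamond)$ is now indecomposable, and the $j_y$ are not all equal. If
it is retractable, then the classes of the relation $j_y=j_{y'}$ form a second system of
$p$ blocks. Its kernel acts trivially on $J$ and does not contain $J$. This is all that
the proof of Proposition~\ref{pro:caseone} needs. Having two systems of imprimitivity,
$\ol G$ is abelian, so $|\ol\A|=p$. This is (1).

Let $(Y,\diamond)$ be irretractable. As $N*J=0$,
\[
n_y*n_{y'}=n_y*\pi(x')=n_y(y')\,j_{y'}.
\]
The left side is symmetric because $N$ is abelian. For $y\neq y'$, the elements $j_y$
and $j_{y'}$ are distinct and have the same image under $\tau$, so they are linearly
independent. Hence $n_y(y')=0$. The $n_y$ are conjugate and generate $N$. Replacing $z$
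by a power, which multiplies all $j_y$ by one unit, we may assume that $n_y(y)=-1$.

Choose coordinates on $Y$ in which $\diamond$ is \eqref{eq:p2}. As $\ol G$ is
non-abelian, our blocks are the level sets of $a$. So $\langle f\rangle$ acts on $Y$ as
the group of translations of $a$.

Write $\pi(x)=n_y+i(x)=n_y\,i(x)$ with $i(x)\in J$. Then $i(z^cx)=i(x)+cj_y$, and by
\eqref{eq:conj2} also $i(jx)=\lambda_j(i(x))$ for $j\in J$. Let $j\in J$ fix $y$. Then
$j\in\A$, so $j*i(x)$ lies in $\langle j_y\rangle\cap\langle f\rangle$. This
intersection is zero, since $\tau(f)=0$. Hence the stabiliser $J_y$ fixes both $x$ and
$i(x)$. In $\ol\A$, the group $J_y$ is the kernel of evaluation at $y$. The perfect
pairing therefore gives $i(x)\in\langle j_y,f\rangle$.

Choose $x_0$ with $w=i(x_0)\in\langle f\rangle$, and note that $w\in\Fix(G)$. The
$J$-orbit of $x_0$ meets each fibre once; call it $c=0$. Then $J$ does not change $c$,
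and $i(y,c)=cj_y+w$. Thus $\sigma_{(y,c)}=w^{-1}(cj_y)^{-1}n_y^{-1}$. Here $w^{-1}$ adds
a constant $k$ to $a$, and Lemma~\ref{lem:equivariant} gives
\[
(cj_y)^{-1}(a',b')=\Bigl(a'+cb+\tbinom c2\Phi(0),\ b'+c\Phi(a'-a)\Bigr).
\]
For $p=2$, the relation $pj_y=0$ forces $\Phi(0)=0$. So $X$ is of type III.
\end{proof}

\begin{thm}\label{thm:pgroup}
Let $X$ be an indecomposable irretractable cycle set of size $p^3$ with no image of size
$p$, and let $\G(X)$ be a $p$-group. Then $X$ is isomorphic to a cycle set of type I, II
or III.
\end{thm}

\begin{proof}
By Proposition~\ref{pro:casetwo}, we may assume that $X$ is as in
Proposition~\ref{pro:caseone}. Then \eqref{eq:conditions} holds.

Let $\Psi\neq0$. Then $\Psi$ is not constant, so $\gamma(y,y')=0$ for $a\neq a'$. By
symmetry and $J$-invariance, $\gamma(y,y')=\delta(a'-a)\Theta(b'-b)$ with $\Theta$ even.
If $\Theta$ were constant, $\sigma_x$ would not depend on $b$. So $X$ is of type I.

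Let $\Psi=0$. Then $\gamma$ is invariant under translating $a$ and $a'$ together. The
map $\Phi$ is not constant, for otherwise $b$ would be a homomorphism onto a cycle set
of size $p$. The function $D$ depends only on $y,y',y''$ and is symmetric in all three.
It does not depend on $b$, so it does not depend on $b'$ or $b''$ either. Thus, for
fixed $a',a''$, the function $(b',b'')\mapsto\gamma(y',y'')$ has constant differences
along each of the vectors
\[
\bigl(\Phi(a'-a),\,\Phi(a''-a)\bigr),\qquad a\in\Z_p.
\]
If $a'\neq a''$, these vectors span $\Z_p^2$, because $\Phi$ is not proportional to a
proper translate of itself. So the function is affine. If $a'=a''$, it has a constant
difference along $(1,1)$. For odd $p$ we call this difference $2u(0)$. For $p=2$ it is
zero by symmetry, and we put $u(0)=0$.

It follows that $\gamma$ has the form \eqref{eq:gamma}, with $\kappa,\Theta$ even and
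$\Theta(0)=0$. Then $D=E(a;a',a'')$, so \eqref{eq:E} holds. For $p=2$ we get
$u(1)=E(0;0,1)=E(1;0,0)=0$. Irretractability gives $(\Theta,u)\neq(0,0)$. So $X$ is of
type II.
\end{proof}

\subsection{Isomorphisms and automorphisms}

\begin{pro}\label{pro:iso}
Cycle sets of different types are not isomorphic. Consider two cycle sets of the same
type, and mark the parameters of the second with a tilde. The isomorphisms from the
first to the second are the maps
\[
(a,b,c)\mapsto(\rho a+a_0,\ \mu b+b_0,\ \nu c)\qquad
(\rho,\mu,\nu\in\Z_p^*,\ a_0,b_0\in\Z_p)
\]
which satisfy $\wt\Phi(\rho i)=\mu\Phi(i)$ and the following conditions, for all
$i\in\Z_p$.
\begin{enumerate}
\item[(I)] $\nu=\rho$, \ $\rho\wt\Psi(\rho i)=\mu\Psi(i)$, \
$\wt\Theta(\mu i)=\rho\Theta(i)$.
\item[(II)] $\nu=\rho$, \ $\mu\wt u(\rho i)=\rho u(i)$, \
$\wt\Theta(\mu i)=\rho\Theta(i)$, and\\
$\wt\kappa(\rho i)+b_0(\wt u(\rho i)+\wt u(-\rho i))=\rho\kappa(i)$.
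\item[(III)] $\mu=\rho$, \ $\nu=1$, \ $b_0=0$, \ $\wt k=\rho k$.
\end{enumerate}
\end{pro}

\begin{proof}
We use the notation of Section~\ref{sec:families}. In types I and III, let
$w\in Z(\G(X))$. It commutes with $z$ and $J_0$, so $w(y,c)=(\ol wy,c+h)$ with $h$
constant. Commuting with $\sigma_x$ gives $\gamma(y,\ol wy')=\gamma(y,y')$, whence
$\ol w=\id$. So $Z(\G(X))=\langle z\rangle$. In type II, $\G(X)$ is not faithful on $Y$,
so $z\in Z(\G(X))$. The order of $J_0$ therefore separates type II from the others. The
number of distinct permutations $\ol\sigma_x$ is at most $p^2$ in type I and is
$(p-1)p^2+1$ in type III. This proves the first assertion.

Let $\phi$ be an isomorphism. In types I and III, it conjugates $z$ to a power $z^\nu$
and respects $J_0$. So $\phi(y,c)=(\ol\phi y,\nu c+c_0)$.

In type III, the third coordinate gives $\nu=1$. Also $c_0=0$, because $c=0$ is the only
value for which $\ol\sigma_{(y,c)}$ does not depend on $y$. Since
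$\ol\sigma_{(y,0)}^{-1}\ol\sigma_{(y,1)}(y')=y\diamond y'$, the map $\ol\phi$ is an
isomorphism of cycle sets \eqref{eq:p2}, and Theorem~\ref{thm:DPT} gives its form.

In type I, $y$ and $y'$ have the same first coordinate if and only if
$\ol\sigma_{(y,c)}=\ol\sigma_{(y',c)}$ for all $c$. So $\phi$ permutes the level sets of
$a$. It normalises the translations, so it acts as $a\mapsto\rho a+a_0$. In type II, the
same conclusion follows from Lemma~\ref{lem:xi}(1).

In both types, comparing first coordinates now gives $c\mapsto\rho c$, and comparing
third coordinates shows that $\phi$ multiplies $\gamma$ by $\rho$. For fixed $a$, the
rows of $\gamma$ determine $b$. Hence $\phi(a,b,c)=(\rho a+a_0,g_a(b),\rho c)$. With
$\Psi=\wt\Psi=0$ in type II, the second coordinates give
\[
g_{a'+c}\bigl(b'+\Phi(a'-a)+c\Psi(a'-a)\bigr)
=g_{a'}(b')+\wt\Phi(\rho(a'-a))+\rho c\,\wt\Psi(\rho(a'-a)).
\]
Taking $a=a'$ shows that $g_a$ does not depend on $a$. As $(\Phi,\Psi)\neq(0,0)$, it has
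a constant difference along a non-zero step, so it is affine.

For maps of the stated form, the listed conditions are obtained by substitution.
\end{proof}

\section{Simple cycle sets of size \texorpdfstring{$p^3$}{p3} - The general case}
\label{sec:general}

Let $X$ be an indecomposable irretractable cycle set of size $p^3$ with no image of size
$p$, and let $G=\G(X)$. Write $G^+=P\oplus Q$, where $P$ is the Sylow $p$-subgroup. Both
summands are left ideals, and $G=PQ$. Decompose $\pi=\pi_P+\pi_Q$ accordingly. By
Lemma~\ref{lem:equivariant}, $x\bullet x'=\pi_P(x)^{-1}(x')$ defines a cycle set $X_P$
with permutation brace $P$. It is indecomposable because $|X|$ is a power of $p$.

Let $O=O_p(G)$. A solvable transitive group of $p$-power degree has no non-trivial
normal $p'$-subgroup. So $O\neq0$, and $O$ contains its centraliser.

\begin{lem}\label{lem:O}
We have $O=\{g\in P: g*Q=0\}$, and $\lambda_q(g)={}^qg$ for $q\in Q$, $g\in O$.
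Moreover, $\Soc(P)=0$.
\end{lem}

\begin{proof}
For $g\in O$ and $q\in Q$, \eqref{eq:conj} gives
$({}^qg)*q=\lambda_q(g)-{}^qg\in P\cap Q=0$. So $O$ lies in the kernel $C$ of the action
on $Q^+$. Conversely, for $g\in P\cap C$ we have ${}^qg=\lambda_q(g)\in P\cap C$ by
\eqref{eq:conj2}. So $P\cap C$ is normal in $G$ and equals $O$. Finally,
$\Soc(P)\cap Z(P)\subseteq\Soc(P)\cap O\subseteq\Soc(G)=0$, and so $\Soc(P)=0$.
\end{proof}

In particular, $\pi_Q$ is constant on the orbits of $O$.

\begin{pro}\label{pro:transitive}
The group $O$ is transitive on $X$.
\end{pro}

\begin{proof}
Suppose not. Let $K$ be the kernel of the action of $G$ on the set of $O$-orbits, and put
$K_0=K\cap Q$. The group $P\cap K$ fixes each $\pi_Q(x)$. So $P\cap K=O$ and $K=OK_0$.
We have $K_0\neq0$, for otherwise $G/O$ would be transitive of degree $p$ or $p^2$, and
would have a non-trivial normal $p$-subgroup.

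Under the bijection $P\to G/Q$, the $\lambda$-action of $Q$ corresponds to left
multiplication, and the cosets $gO$ correspond to the orbits of $K$. Hence
\begin{equation}\label{eq:cosets}
\lambda_q(g)\in gO\qquad(q\in K_0,\ g\in P).
\end{equation}
These orbits have $p$-power size. By Hall's theorem, $K_0$ therefore fixes an element of
each coset $gO$. Below, the notation of Section~\ref{subsec:forms} refers to $X_P$.

\smallskip\noindent\emph{Case 1: the orbits of $O$ have size $p$.}
Choose $z\in Z(P)$ of order $p$. Then $z\in O$, so $N=O$ in
Proposition~\ref{pro:central}, and $J=O*P$ is invariant under $K_0$. The group $K$ acts
on each orbit by affine maps. Since $K$ is normal and is not a $p$-group, $K_0$ acts
non-trivially on every orbit. So $K_0$ centralises no non-trivial element of $O$.

As $O$ embeds equivariantly in $P^+/J$, coprime action gives
$|[K_0,P^+]|\geq|O|\,|[K_0,J]|$. But $K_0$ has at least $|P|/|O|$ fixed points in $P^+$,
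so $|[K_0,P^+]|\leq|O|$. Hence $K_0$ acts trivially on $J$.

On the other hand, let $x$ be fixed by $K_0$, and let $q\in K_0$ act on the $O$-orbit of
$x$ with multiplier $\nu\neq1$. Then $\lambda_q$ maps $\pi_P(zx)-\pi_P(x)$ to
$\pi_P(z^\nu x)-\pi_P(x)$. The homomorphism $\tau$ of Lemma~\ref{lem:module} takes the
values $1$ and $\nu$ on these two elements of $J$. This is a contradiction.

\smallskip\noindent\emph{Case 2: the orbits of $O$ have size $p^2$.}
Take them as the blocks, so that $\A=O$. If $\epsilon$ were constant, then
$\chi(g+\pi_P(x))=\chi(g)-\epsilon$ would show that $\chi$ is additive. Then $O$ would be
an additive subgroup of $P$ invariant under $\lambda_P$ and $\lambda_Q$. So it would be
an ideal of $G$, and $X$ would have an image of size $p$. Thus $\epsilon$ is not
constant, and Section~\ref{subsec:forms} applies to $X_P$.

\smallskip\noindent\emph{Case 2a: $\A*J=0$.}
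Use the coordinates of Proposition~\ref{pro:caseone}, and let $q\in K_0$. It preserves
$a$, and by \eqref{eq:cosets} it preserves $c=\epsilon$. For $x$ with $c=0$, we have
$\pi_P(x)\in O$, so Lemma~\ref{lem:O} gives
\begin{equation}\label{eq:qequi}
qx\bullet qx'=q(x\bullet x')\qquad(x'\in X).
\end{equation}
Comparing third coordinates shows that $\gamma$, regarded as a function on $X^2$,
satisfies $\gamma(qx,qx')=\gamma(x,x')$ for these $x$.

Two points $(a,b_1,0)$ and $(a,b_2,0)$ with the same row of $\gamma$ have the same
images under $\pi_P$ and $\pi_Q$. They are equal, as $X$ is irretractable. It follows
that $q$ maps fibres to fibres, so $q(a,b,c)=(a,q_a(b),c)$.

If $\Phi\neq0$, then \eqref{eq:qequi} shows that each $q_a$ commutes with a non-trivial
translation. If $\Psi\neq0$, the same is true. Indeed, $\lambda_q$ fixes each
$j_a=\pi_P(a,b,1)-\pi_P(a,b,0)$, so $q$ centralises $J\cap O$, which translates $b$
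non-trivially in every block. Thus each $q_a$ is a translation of order prime to $p$.
Hence $K_0=0$, a contradiction.

\smallskip\noindent\emph{Case 2b: $\A*J\neq0$.}
By Proposition~\ref{pro:casetwo}, $|N|=|P^+/J|$. So the embedding of $N$ in
$\Hom(P^+/J,\Z_p)$ is onto, and $N$ contains all functions $y\mapsto\ell(j_y)$ with
$\ell\in\Hom(J,\Z_p)$. An element of $Z(O)$ fixes these functions. It therefore acts
trivially on $J$, and lies in $N$. Thus the fibres are the orbits of $Z(O)$. In
particular, $G$ permutes them, normalises $N$ and leaves $J$ invariant.

On the block $a$, an element $q\in K$ conjugates $t$ to a power $t^{\mu_a(q)}$, and $z$
to a power $z^{\nu_a(q)}$. The characters $\mu_a,\nu_a:K\to\Z_p^*$ have common kernel
$O$, and $P$ permutes them as it permutes the blocks. For $y$ in the block $a$, we get
from \eqref{eq:line} that $\lambda_q(j_y)=\nu_a(q)j_{qy}$. Therefore
\[
\lambda_q(f)=\lambda_q(j_{ty}-j_y)=\mu_a(q)\nu_a(q)f .
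\]
So $\mu_a\nu_a$ does not depend on $a$. In case (1) of Proposition~\ref{pro:casetwo}, $K$
normalises $\ol\A=\langle t\rangle$, so $\mu_a$ does not depend on $a$. In case (2),
Lemma~\ref{lem:O} gives ${}^qn_y=n_{qy}$ for $q\in K_0$, so $\nu_a=1$.

In both cases, $\mu_a$ and $\nu_a$ are independent of $a$. Hence $P$ centralises $K/O$,
and $PK/O=P/O\times K/O$. The group $G/K$ is solvable and transitive of degree $p$, so
$PK$ is normal in $G$. It follows that $P$ is normal. Thus $O=P$ is transitive, the
final contradiction.
\end{proof}

For an automorphism $\alpha$ of a cycle set $(Z,\bullet)$, let $Z_\alpha$ be the set $Z$
with the operation $x\cdot x'=\alpha(x\bullet x')$. This is a cycle set. Suppose that
$\G(Z)$ is a $p$-group, and that $\alpha$ has order prime to $p$ and a fixed point. Then
$\G(Z_\alpha)=\G(Z)\rtimes\langle\alpha\rangle$ and $(Z_\alpha)_P=Z$. The isomorphisms
$Z_\alpha\to\wt Z_{\wt\alpha}$ between two such cycle sets are the isomorphisms
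$Z\to\wt Z$ that conjugate $\alpha$ to $\wt\alpha$. These facts are
\cite[Lemmas 4.4--4.6]{DPT}.

\begin{thm}\label{thm:general}
The cycle set $X_P$ is of type I, II or III, and $X=(X_P)_\alpha$ for an automorphism
$\alpha$ of $X_P$ of order prime to $p$.
\end{thm}

\begin{proof}
By Proposition~\ref{pro:transitive}, $\pi_Q$ has a constant value
$\alpha^{-1}\in\Fix(G)$. By \eqref{eq:conj2}, $\alpha$ is an automorphism of $X_P$. From
$\pi(x)=\pi_P(x)\alpha^{-1}$ we get $X=(X_P)_\alpha$, and $X_P$ is irretractable.

Suppose that $\xi:X\to\Z_p$ satisfies $\xi(x\bullet x')=\xi(x')+1$. Then
$\xi\circ\alpha-\xi$ is $P$-invariant, hence constant. It is zero because the order of
$\alpha$ is prime to $p$. So $\xi$ also maps $X$ onto the cycle set $\Z_p$, which is
excluded. Thus Theorem~\ref{thm:pgroup} applies to $X_P$.
\end{proof}

\section{Summary}

A map $(a,b,c)\mapsto(\rho a,\mu b,\nu c)$ with $\rho,\mu,\nu\in\Z_p^*$ will be called
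\emph{diagonal}. The diagonal automorphisms of the three types are listed by
Proposition~\ref{pro:iso}, on omitting the tildes and putting $a_0=b_0=0$.

\begin{thm}\label{thm:main}
For a cycle set $X$ of size $p^3$, the following are equivalent.
\begin{enumerate}
\item $X$ is simple.
\item $X$ is indecomposable and irretractable, and has no image of size $p$.
\item $X\cong Z_\alpha$, where $Z$ is of type I, II or III and $\alpha$ is a diagonal
automorphism of $Z$.
\end{enumerate}
In type II, the possible maps $u\neq0$ are those of Proposition~\ref{pro:equation}. The
cycle sets $Z_\alpha$ and $\wt Z_{\wt\alpha}$ in \emph{(3)} are isomorphic if and only if
$\alpha=\wt\alpha$ and one of the isomorphisms $Z\to\wt Z$ of Proposition~\ref{pro:iso}
commutes with $\alpha$.
\end{thm}

\begin{proof}
We recalled in Section~\ref{sec:prelim} that (1) implies (2). Assume (2). By
Theorem~\ref{thm:general}, $X\cong Z_\alpha$ with $\alpha$ of order prime to $p$. By
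Proposition~\ref{pro:iso}, $\alpha$ fixes a point $(a_1,b_1,0)$, and in type III we can
take $b_1=0$. Moving this point to the origin by a translation preserves the type of $Z$
and makes $\alpha$ diagonal. This is (3).

A surjection from $Z_\alpha$ induces a surjection of braces, which respects the additive
Sylow decomposition. So it is also a homomorphism from $(Z_\alpha)_P=Z$. Thus (3) implies
(1), by Proposition~\ref{pro:simple}.

Finally, conjugating a diagonal map by one of the maps in Proposition~\ref{pro:iso} does
not change $\rho,\mu,\nu$. This gives the last assertion.
\end{proof}

\begin{cor}
The simple solutions to the Yang--Baxter equation of size $p^3$ are, up to isomorphism,
the maps
\[
r(x,x')=\bigl(w,\ \alpha(w\bullet x)\bigr),\qquad\text{where }\alpha(x\bullet w)=x',
\]
on $\Z_p^3$. Here $\bullet$ is an operation of type I, II or III, and $\alpha$ is a
diagonal automorphism of it.
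\end{cor}

\subsection{Enumeration of simple cycle sets of size \texorpdfstring{$p^3$}{p3}}

Let $s(p)$ be the number of isomorphism classes of simple cycle sets of size $p^3$. Let
$\varphi$ be Euler's function, and let $\psi(d)=d^2\prod_{\ell\mid d}(1-\ell^{-2})$, with
$\ell$ prime, be the number of generating pairs of $\Z_d$.

\begin{thm}
We have $s(2)=18$. For odd $p$,
\[
s(p)=s'(p)+\sum_{\substack{d\mid p-1\\ d\text{ odd}}}e_d\,\psi(d)
\left(\varphi(d)\,\frac{m_d(m_d^2-1)^2}{(p-1)^2}+\frac{m_d-1}{p-1}\right),
\]
where $m_d=p^{(p-1)/2d}$, $e_1=p^2$ and $e_d=1$ for $d>1$. Here $s'(3)=111$, and
$s'(p)=p^{p-1}(p^2-2p+3)/2$ for $p\geq5$. In particular, $s(3)=552$ and
$s(5)=15\,215\,775$.
\end{thm}

\begin{proof}
For $p=2$, the three types have $8$, $8$ and $2$ sets of parameters. By
Proposition~\ref{pro:iso} these give distinct classes, and $\alpha=\id$. Let $p$ be odd.

Consider type I together with type II for $u=0$. Translations of $a$ and $b$ are then
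automorphisms. So we have to count the orbits of $\mathcal T=\{(\rho,\mu)\}=(\Z_p^*)^2$
on the pairs $(Z,\alpha)$. By Burnside's lemma, their number is
\[
\frac1{|\mathcal T|}\sum_{\alpha,\beta\in\mathcal T}
\#\{Z: Z\text{ is fixed by }\langle\alpha,\beta\rangle\}.
\]
Let $H\leq\mathcal T$ fix some $Z$, and let $(\rho,\mu)\in H$. If $\mu=\pm1$, then
$\rho=1$, because $\Theta$ is even and non-zero. If $\rho=1$, then $\mu=1$, because
$(\Phi,\Psi)\neq(0,0)$. So $H$ is cyclic of odd order $d$, and both projections are
injective on it. There are $\varphi(d)$ such subgroups for each odd $d\mid p-1$.

Write $m=m_d$. If $d>1$, the parameters fixed by $H$ vanish at $0$. There are $m^2$
possibilities for each of $\Phi$ and $\Psi$, and $m$ for each of the even maps $\kappa$
and $\Theta$. With the non-vanishing conditions, $H$ fixes
\[
m^2(m^2-1)(m-1)+(m^2-1)\,m\,(m-1)=m(m^2-1)^2
\]
cycle sets. If $d=1$, two values at $0$ are free in each type, which gives the factor
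$p^2$. In type III the acting group is $\Z_p^*$. Only its subgroups of odd order $d$ fix
a cycle set, and each fixes $e_d(m_d-1)$ of them. This accounts for the sum.

It remains to count type II with $u\neq0$. For each pair $(\Phi,u)$, there are $p^p$
choices of $(\kappa,\Theta)$. The group of maps $(a,b,c)\mapsto(\rho a,\mu b+b_0,\rho c)$,
of order $p(p-1)^2$, acts on the parameters. By Proposition~\ref{pro:equation}, $u$ is
not odd, so the translations act freely. If $\sum\Phi$ and $\sum u$ are non-zero, then
summing the conditions of Proposition~\ref{pro:iso} over $i$ shows that an automorphism
has $\mu=\rho=1$. So for $p\geq5$ the action is free and $\alpha=\id$. The number of
pairs $(\Phi,u)$ is $p(p-1)^2+(p-1)^3(p-3)/2$, which gives $s'(p)$.

For $p=3$, there are $48\cdot27=1296$ sets of parameters. A non-trivial diagonal
automorphism exists only for $\Phi(i)=\pm i$, $u=\pm1$ and $\kappa=\Theta=0$, and it is
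$-\id$. These parameters lie in two orbits of size $6$, and each orbit contributes two
classes. The other orbits have size $12$. Hence $s'(3)=1284/12+4=111$.
\end{proof}

The proof also determines the possible orders of $\alpha$.

\begin{cor}
The permutation group of a simple cycle set of size $p^3$ has a normal Sylow
$p$-subgroup. The quotient is cyclic of odd order dividing $p-1$, except for two cycle
sets of size $27$, for which it has order $2$.
\end{cor}

\end{document}
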